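\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\allowdisplaybreaks

\begin{document}
\title{Cheeger inequalities on non-uniform triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jost and Zhang proved a Cheeger inequality $h^2/C\le\lambda\le Ch$ for the up-Laplacian in codimension one on uniform triangulations of a closed $n$-manifold. We remove the uniformity assumption. Every triangulation satisfies $\lambda\ge h^2/(C\kappa^2)$, where $\kappa$ is the weak $L^n$-norm of the local density of simplices, and the power of $\kappa$ is optimal. We determine exactly which bounds on the distribution of this density imply their inequality, and which imply the stronger relation $\lambda\asymp h^2$. For linear subdivisions we do this in every positive degree. If the density is bounded in $L^q$ for some $q>n$, the relation extends to all min-max eigenvalues of all $p$-Laplacians, with one constant.
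\end{abstract}

\tableofcontents

\section{Introduction and Background}

Cheeger's inequality \cite{Cheeger} bounds the first positive eigenvalue of a Riemannian manifold from below by an isoperimetric constant. With Buser's reverse estimate \cite{Buser} and the versions for graphs \cite{Dodziuk,AM}, it ties spectral gaps to bottlenecks. Much less is known for the higher Laplacians of a simplicial complex. Jost and Zhang \cite{JZ} introduced a Cheeger constant $h$ based on the $l^1$-norm of real cochains and compared it with the first nontrivial eigenvalue $\lambda$ of the up-Laplacian. Their main theorem \cite[Theorem 2.3]{JZ} states that on the $d$-faces of a triangulated closed $(d+1)$-manifold $M$,
\begin{equation}\label{eq:JZ}
\frac{h^2}{C}\le\lambda\le C\,h .
\end{equation}
The triangulations must be \emph{uniform}: all top-dimensional simplices have comparable diameters, and none of them is thin.

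We determine how much of this hypothesis is needed. Put $n=d+1$. Let $\eps$ be the largest diameter of a simplex, and let $m(x)$ count the $n$-simplices within distance $\eps$ of $x$. Uniformity makes $m$ bounded. Our main result, Theorem \ref{thm:main}, implies that \emph{every} triangulation of $M$ satisfies
\begin{equation}\label{eq:all}
\lambda\ge\frac{h^2}{C\kappa^2},\qquad \kappa=\sup_{s>0}\,s\,\vol\{m>s\}^{1/n},
\end{equation}
where $C$ depends only on $M$. The simplices may be arbitrarily small or thin, and the vertex degrees need not be bounded. In more detail, we prove the following.
\begin{itemize}
\item A tail bound $\vol\{m>s\}\le\Phi(s)$ implies \eqref{eq:JZ} if and only if $\Phi(s)=O(s^{-n})$. It implies $h^2/C\le\lambda\le Ch^2$ if and only if $\int^\infty\Phi(s)^{1/n}ds<\infty$. The factor $\kappa^2$ in \eqref{eq:all} is optimal (Theorem \ref{thm:sharp}).
\item For linear subdivisions of a fixed triangulation we also settle the degrees $1\le k<d$. There the two thresholds coincide: both inequalities hold exactly when $\Phi(s)=O(s^{-n})$.
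\item If $m$ is bounded in $L^q$ for some $q>n$, then the $j$-th positive min-max eigenvalue of the up $p$-Laplacian is comparable to the $p$-th power of the $j$-th Cheeger constant, uniformly in $j$ (Theorem \ref{thm:spectrum}).
\end{itemize}
The lower bounds come from a right inverse of the coboundary operator whose matrix is dominated by a Riesz kernel, whatever the shapes of the simplices. The upper bounds come from the pairing of Whitney forms, which does not see those shapes either.

\subsection{Simplicial complexes}

Throughout, $M$ is a closed connected oriented Riemannian manifold of dimension $n=d+1\ge2$. A triangulation is a finite simplicial complex $\Sigma$ with a homeomorphism $|\Sigma|\to M$, by which we identify the two spaces. We write $\Sigma_k$ for the set of $k$-simplices, $N=\#\Sigma_n$, $C^k$ for the real $k$-cochains, and $Z^k\subset C^k$ for the kernel of the coboundary $\delta$. The cochain dual to a simplex $\sigma$ is $1_\sigma$.

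Let $w(\tau)$ be the number of $n$-simplices containing $\tau$. We regard $w$ as a measure on $\Sigma_k$ and put
\[
\|\phi\|_p=\Big(\sum_{\tau\in\Sigma_k}w(\tau)|\phi(\tau)|^p\Big)^{1/p},\qquad \|\phi\|_\infty=\max_\tau|\phi(\tau)| .
\]
Summing over one $n$-simplex at a time shows that $\|\delta\phi\|_p\le C_n\|\phi\|_p$. For $0\le k\le d$ define
\[
\lambda=\lambda(\Sigma_k)=\min_{\phi\notin Z^k}\frac{\|\delta\phi\|_2^2}{\dist_2(\phi,Z^k)^2},\qquad
h=h(\Sigma_k)=\min_{\phi\notin Z^k}\frac{\|\delta\phi\|_1}{\dist_1(\phi,Z^k)} .
\]
For $k=d$ our weights are exactly those of \cite{JZ}. For $k<d$ the two normalizations are comparable when the vertex degrees are bounded. Jost and Zhang measure the distance to the coboundaries instead of $Z^k$. This makes no difference if $\tilde H^k(M;\R)=0$, and otherwise both of their quantities vanish.

The \emph{dual graph} $G$ has vertices $\Sigma_n$ and edges $\Sigma_d$. With the $n$-simplices oriented coherently, $\delta:C^d\to C^n$ is the transpose of the coboundary of $G$. A primitive of $1_\triangle-1_{\triangle'}$ is a unit flow between $\triangle$ and $\triangle'$, so
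\begin{equation}\label{eq:diam}
h(\Sigma_d)\le 1/\diam G .
\end{equation}
It is shown in \cite{JZ} that equality holds.

We use the Whitney map $W$ from cochains to piecewise polynomial forms on $|\Sigma|$ \cite{Whitney}. It satisfies $W\delta=\dd W$ and $\int_\tau W\phi=\phi(\tau)$. On each simplex it reproduces forms with constant coefficients from their integrals. The form $W1_\sigma$ vanishes on the $n$-simplices that do not contain $\sigma$, and it is bounded in barycentric coordinates.

\subsection{Cheeger inequalities}

With $\mathbb Z_2$-coefficients, the direct analogue of the graph inequality fails in higher degrees \cite{GW,SKM}. With real coefficients, the result closest to ours is \eqref{eq:JZ}, together with its version $h^p/C\le\lambda_p\le Ch^{p-1}$ for $p$-Laplacians \cite[Theorem 3.2]{JZ}. Recent work in other directions treats persistent Laplacians \cite{BD}, constants defined by auxiliary graphs \cite{VBSB}, and duality between Cheeger constants \cite{Zhang}. For differential forms, see \cite{LS,BC,Rudd}.

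On regular meshes, discrete and continuous quantities have often been compared. Dodziuk and Patodi \cite{DP} proved spectral convergence for the Whitney inner product. Mantuano \cite{Mantuano} compared the Hodge spectrum with that of a nerve under bounded geometry. Zung \cite{Zung} compared simplicial and de Rham $L^p$ Cheeger constants in all degrees for triangulations of bounded geometry. Poincar\'e inequalities for cochains on regular polytopal meshes are proved in \cite{DDHP}. Thus the orders of magnitude that we find are the expected ones for regular meshes. Our contribution is to prove them with no control of individual simplices, and to locate the point where they cease to hold.

Several ideas are borrowed. As in \cite{Mantuano,Zung}, we pass from cochains to forms, solve there, and return by a chain homotopy. The forms come from Weil's formula \cite{Weil}. On the dual graph, our right inverse plays the role of canonical paths \cite{DS}. That straight simplices have bounded intersection numbers is classical and is exploited, for instance, in \cite{Timmreck}. Replacing uniform bounds by integrability is familiar from degenerate elliptic equations \cite{Trudinger}. The eigenvalue count in Section \ref{sec:p} is modelled on \cite{BS,Cwikel}.

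\subsection{The density of a triangulation}

\begin{defn}
The \emph{mesh} of $\Sigma$ is $\eps=\max_{\triangle\in\Sigma_n}\diam\triangle$. Its \emph{density} is
\[
m(x)=\#\{\triangle\in\Sigma_n:\dist(x,\triangle)<\eps\}.
\]
We put
\[
\kappa=\sup_{s>0}s\vol\{m>s\}^{1/n},\qquad \kappa_1=\int_0^\infty\vol\{m>s\}^{1/n}\,ds,\qquad \nu=N\eps^n .
\]
\end{defn}
So $\kappa\le\kappa_1$ are the norms of $m$ in the Lorentz spaces $L^{n,\infty}$ and $L^{n,1}$. For uniform triangulations, a comparison of volumes shows that $m$ is bounded.

\begin{defn}
Fix a smooth triangulation $K$ of $M$. A pair $(\Sigma,k)$ is \emph{admissible} if either $k=d$ and $\Sigma$ is any triangulation of $M$, or $0\le k<d$ and $\Sigma$ is a subdivision of $K$ into linear simplices.
\end{defn}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $M$ and $K$. \emph{Near} means within distance $C\eps$.

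For a ball $Q$ of radius $r\ge\eps$, let $\mu(Q)$ be the number of $n$-simplices meeting $Q$. The $l$-simplices meeting $Q$ have total weight at most $C\mu(Q)$. Since $\int_Sm\le C\kappa\vol(S)^{1-1/n}$ for every measurable set $S$,
\begin{equation}\label{eq:count}
\mu(Q)\le C\eps^{-n}\int_{2Q}m\le C\kappa\,\eps^{-n}r^{n-1}.
\end{equation}
The simplices cover $M$, so $c\le\nu\le C\kappa$. In particular, bounds on $\kappa$ and $1/\eps$ leave only finitely many complexes. Hence we may assume that $\eps$ is small whenever constants are allowed to depend on a bound for $\kappa$.

\subsection{$p$-Laplacians}

Let $z=\dim Z^k$, and let $\gamma(S)$ be the Krasnoselskii genus of a compact symmetric set $S\subset C^k\setminus\{0\}$. For $1\le p\le\infty$ and $1\le j\le\dim C^k-z$ put
\[
s_j(k,p)=\inf_{\gamma(S)\ge z+j}\ \sup_{\phi\in S}\frac{\|\delta\phi\|_p}{\|\phi\|_p}.
\]
For finite $p$, the number $s_j(k,p)^p$ is the $j$-th positive min-max eigenvalue of the up $p$-Laplacian studied in \cite{JZ}. For $p=2$ these are the ordinary positive eigenvalues. We call $h_j=s_j(k,1)$ the \emph{$j$-th Cheeger constant}.

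\begin{lemma}\label{lem:minmax}
(a) Let $L\subset C^{k+1}$ have codimension $a$, and let $Y\subset C^k$ have dimension $b$. Suppose that $\dist_p(\phi,Z^k+Y)\le t\|\delta\phi\|_p$ whenever $\delta\phi\in L$. Then $s_j(k,p)\ge1/t$ for $j>a+b$.

(b) Let $V\subset C^k$ have dimension $j$ and meet $Z^k$ trivially. If $\|\delta\phi\|_p\le t\dist_p(\phi,Z^k)$ on $V$, then $s_j(k,p)\le t$.
\end{lemma}
\begin{proof}
For $1<p<\infty$, the nearest-point map $\Theta$ onto $Z^k+Y$ is odd and continuous. The map $\phi\mapsto(\Theta\phi,\ \delta\phi\bmod L)$ therefore has a zero on every set of genus greater than $z+a+b$. At such a zero, $\|\phi\|_p\le t\|\delta\phi\|_p$. For $p=1,\infty$, use the strictly convex norm $\|\cdot\|_p+\eta\|\cdot\|_2$ and let $\eta\to0$. For (b), take for $S$ the unit sphere of $V\oplus Z^k$.
\end{proof}
In particular, $h=s_1(k,1)$ and $\lambda=s_1(k,2)^2$.

\section{Cheeger-type inequalities on non-uniform triangulations}

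\subsection{Spectral gap from $0$}

\begin{theorem}\label{thm:main}
There are $\eps_0\in(0,\frac12)$ and $C$ such that every admissible pair with $\eps\le\eps_0$ satisfies
\[
\frac{\eps}{C\kappa}\le\sqrt{\lambda}\le C\nu\eps ,
\]
and
\[
\frac{\eps}{C\kappa}\le h\le C\nu\eps\quad\text{if }k<d,\qquad\quad
\frac{\eps}{C\min\{\kappa_1,\kappa\log(1/\eps)\}}\le h\le C\eps\quad\text{if }k=d .
\]
For $k=d$ the constants depend only on $M$, and \eqref{eq:all} holds for all triangulations, whatever their mesh.
\end{theorem}

The analytic facts that we quote are collected in Section \ref{sec:background}. In particular, $P$ is the operator of Lemma \ref{lem:green}, which satisfies $\dd P\beta=\beta$ for exact forms $\beta$.

\begin{proof}
We work with a complex $X$. For linear subdivisions we may take $X=\Sigma$. For an arbitrary triangulation and $k=d$ we take $X=G$. In that case we place each vertex of $G$ at an interior point of its $n$-simplex, keep the weights $w$, and use only cochains of degrees $0$ and $1$.

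Embed $M$ in a Euclidean space, with nearest-point projection $\pi$. Extend the positions of the vertices affinely over the simplices of $X$ and compose with $\pi$. This gives a map $F:|X|\to M$ that sends each simplex to a set near it. For $X=\Sigma$ it is homotopic to the identity, so it has degree one. For an $l$-form $\omega$ put $\cR\omega(\tau)=\int_\tau F^*\omega$. Then $\cR\dd=\delta\cR$ and $|\cR\omega(\tau)|\le C\eps^l\sup_{F(\tau)}|\omega|$. Hence
\begin{equation}\label{eq:R}
\|\cR\omega\|_1\le C\eps^{l-n}\int_M m(x)\sup_{B(x,C\eps)}|\omega|\,dx .
\end{equation}
On functions of ordered tuples of points we use the usual coboundary, the alternating sum over omitted points.

\claim{1} \emph{Each $l$-cochain $\phi$ on $X$ extends, linearly in $\phi$, to a function $E\phi$ on the tuples $(x_0,\dots,x_l)$ of mutually near points of $M$. The extension satisfies $E\delta=\delta E$ (on $0$-cochains if $X=G$) and $|E1_\sigma|\le Cw(\sigma)$. Moreover, $E1_\sigma$ vanishes unless $x_0$ is near $\sigma$.}

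\smallskip
Let $X=\Sigma$. Realize $|K|$ as a polyhedron in a Euclidean space; it is bi-Lipschitz to $M$. Fix a piecewise linear retraction $\rho$ from a polyhedral neighbourhood onto $|K|$. Let $\langle x\rangle$ be the affine simplex spanned by the tuple, and put
\[
E\phi(x)=\int_{\langle x\rangle}\rho^*W\phi .
\]
This extends $\phi$, because the simplices of $\Sigma$ are straight and fixed by $\rho$. It commutes with $\delta$ by Stokes' theorem. It is local because $\rho$ is Lipschitz.

Consider one of the boundedly many convex pieces on which $\rho$ is affine, and one $n$-simplex $\triangle\supset\sigma$. The part of $\langle x\rangle$ that lies in this piece and is mapped into $\triangle$ is convex. Either the pulled-back form vanishes there, or this part is mapped injectively onto a convex $l$-dimensional subset of $\triangle$. In barycentric coordinates, that subset has bounded $l$-volume and $W1_\sigma$ is bounded. Summing over the pieces and over $\triangle$ gives $|E1_\sigma|\le Cw(\sigma)$.

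Now let $X=G$. Choose for each $x$ an $n$-simplex $\triangle_x\ni x$, and put $E\phi(x)=\phi(\triangle_x)$ in degree $0$. The $n$-simplices containing a given point are connected in $G$, since the $(n-2)$-skeleton cannot separate an open star. So the $n$-simplices meeting a shortest geodesic from $x$ to $y$ are connected in $G$. Choose among them a simple path from $\triangle_x$ to $\triangle_y$. If $x,y$ are adjacent vertices of $G$, take their edge instead. In degree $1$, let $E\phi(x,y)$ be the sum of $\phi$ along this path. This proves Claim 1.

\claim{2} \emph{There is a linear map $A:C^{k+1}\to C^k$ with $\delta A\delta=\delta$ whose kernel $a(\tau,\sigma)=A1_\sigma(\tau)/w(\sigma)$ satisfies}
\begin{equation}\label{eq:kernel}
|a(\tau,\sigma)|\le C\big(1+\dist(\tau,\sigma)/\eps\big)^{1-n}.
\end{equation}

If $X=G$, we carry out the following construction in degree $k=0$ and transpose the result. Transposition preserves the identity $\delta A\delta=\delta$ and the form of \eqref{eq:kernel}.

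Take a maximal $\eps$-separated set $\{y_i\}\subset M$ and a smooth partition of unity with $\operatorname{supp}\varphi_i\subset B(y_i,2\eps)$ and $|\dd\varphi_i|\le C/\eps$. For a function $u$ on tuples put
\[
\cW_0u=\sum_{i_0,\dots,i_l}u(y_{i_0},\dots,y_{i_l})\,\varphi_{i_0}\dd\varphi_{i_1}\wedge\dots\wedge\dd\varphi_{i_l}.
\]
Since $\sum\dd\varphi_i=0$, we have $\dd\cW_0=\cW_0\delta$. Put $\cW=\cW_0E$. By Claim 1, for a $(k+1)$-simplex $\sigma$ the form $\beta_\sigma=\cW1_\sigma/w(\sigma)$ is supported near $\sigma$ and bounded by $C\eps^{-k-1}$. In particular,
\begin{equation}\label{eq:W}
\|\cW\psi\|_{L^1}\le C\eps^{n-k-1}\|\psi\|_1\qquad(\psi\in C^{k+1}).
\end{equation}

There are two chain maps from $X$ to linear combinations of tuples. The first, $\iota$, lists the vertices of a simplex in a fixed order. The second, $T$, is defined by $u(T\tau)=\cR\cW_0u(\tau)$. Both preserve the augmentation. Both send $\tau$ to a combination of tuples near $\tau$ with bounded sum of absolute coefficients. Define inductively
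\[
D\tau=v*(\iota\tau-T\tau-D\partial\tau),
\]
where $v$ is a vertex of $\tau$ and $v*$ puts $v$ in front of each tuple. The bracket is an augmented cycle, so $\iota-T=\partial D+D\partial$. By induction, $D\tau$ also consists of tuples near $\tau$, with bounded sum of absolute coefficients.

Put $H\psi(\tau)=E\psi(D\tau)$. By Claim 1, the kernel of $H$ is bounded and vanishes unless $\tau$ is near $\sigma$. Furthermore,
\[
\phi-\cR\cW\phi=H\delta\phi+\delta H\phi .
\]
Applying $\delta$ shows that, for a coboundary $\psi$ and a smooth form $\omega$,
\begin{equation}\label{eq:primitive}
\dd\omega=\cW\psi\quad\Longrightarrow\quad\delta(\cR\omega+H\psi)=\psi .
\end{equation}
So $A=\cR P\cW+H$ satisfies $\delta A\delta=\delta$. Lemma \ref{lem:green} gives
\[
|P\beta_\sigma(x)|\le C\eps^{n-k-1}(\eps+\dist(x,\sigma))^{1-n},
\]
and \eqref{eq:kernel} follows.

\claim{3} \emph{For $1<p<\infty$ we have $s_1(k,p)\ge\eps/(C_p\kappa)$. The lower bounds for $h$ in the theorem hold.}

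\smallskip
Since $\phi-A\delta\phi\in Z^k$, it suffices to bound $A$ on coboundaries.

Let $1<p<\infty$, with conjugate exponent $p'$. For a cochain $\psi$ put
\[
\tilde\psi(x)=\sum_{\dist(x,\sigma)<\eps}w(\sigma)|\psi(\sigma)| .
\]
By H\"older's inequality, $\tilde\psi\le Cm^{1/p'}v$ for a function $v$ with $\|v\|_{L^p}\le C\eps^{n/p}\|\psi\|_p$. Likewise, for $\phi\in C^k$ we have $\tilde\phi\le Cm^{1/p}v'$ with $\|v'\|_{L^{p'}}\le C\eps^{n/p'}\|\phi\|_{p'}$. By \eqref{eq:kernel} and Lemma \ref{lem:trace}, the pairing with respect to $w$ satisfies
\[
|\langle A\psi,\phi\rangle|\le C\eps^{-n-1}\iint\frac{\tilde\phi(x)\tilde\psi(y)}{\dist(x,y)^{n-1}}\,dx\,dy\le\frac{C_p\kappa}{\eps}\|\psi\|_p\|\phi\|_{p'} .
\]

For $p=1$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:schur}
\|A\|_{1\to1}\le\frac C\eps\sup_y\int_M\frac{m(x)\,dx}{(\eps+\dist(x,y))^{n-1}} .
\end{equation}
The integral of $\dist(\cdot,y)^{1-n}$ over a set $S$ is at most $C\vol(S)^{1/n}$. Applying this to the sets $\{m>s\}$ bounds the integral in \eqref{eq:schur} by $C\kappa_1$. Splitting into dyadic annuli and using \eqref{eq:count} bounds it by $C\kappa\log(1/\eps)$. This settles $k=d$.

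For $k<d$ we use that $\psi$ is a coboundary. The form $\cW\psi$ is exact of degree at most $n-1$. Put $\omega=P\cW\psi$. By Lemma \ref{lem:HS} and \eqref{eq:W},
\[
\int m|\omega|\le C\kappa\,\eps^{n-k-1}\|\psi\|_1 .
\]
Under parallel transport, $P\beta_\sigma$ varies over $B(x,C\eps)$ by at most $C\eps^{n-k}(\eps+\dist(x,\sigma))^{-n}$. This follows from the bound on the kernel of $P$ if $x$ is near $\sigma$, and from the bound on its gradient otherwise. Dyadic annuli and \eqref{eq:count} give $\int m(x)(\eps+\dist(x,\sigma))^{-n}dx\le C\kappa/\eps$. Hence \eqref{eq:R} yields $\|\cR\omega\|_1\le C\kappa\eps^{-1}\|\psi\|_1$. Finally, $\|H\|_{1\to1}\le C\kappa/\eps$ by \eqref{eq:count}. This proves Claim 3.

\claim{4} \emph{For every triangulation and all $k$, $p$, $j$, we have $s_j(k,p)\le C\nu\eps j^{1/n}$.}

\smallskip
Here $F$ and $\cR$ refer to $X=\Sigma$; their definition did not use linearity. For cochains of degrees $k$ and $n-k$ put $[\phi,\psi]=\int_{|\Sigma|}W\phi\wedge W\psi$. Computing in barycentric coordinates gives $|[\phi,\psi]|\le C\|\phi\|_p\|\psi\|_{p'}$. By Stokes' theorem, a cocycle pairs to zero with a coboundary. So for every coboundary $\psi$,
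\begin{equation}\label{eq:pair}
|[\phi,\psi]|\le C\dist_p(\phi,Z^k)\,\|\psi\|_{p'} .
\end{equation}

We fix a model pair of forms. The region between two tubular neighbourhoods of a round $k$-sphere is a shell $S^k\times S^{n-k-1}\times[0,1]$ inside the unit ball of $\R^n$. Let $f$ be its last coordinate, extended to a smooth function supported in the ball. Let $\theta,\theta'$ be the volume forms of the two spheres. For a suitable smooth function $b$ with compact support in $(0,1)$, the forms
\begin{equation}\label{eq:model}
\omega=\pm b'(f)\,\theta,\qquad\alpha=\dd\big(b(f)\,\theta'\big)
\end{equation}
satisfy $\int\omega\wedge\alpha=1$. Both $\dd\omega$ and $\alpha$ have $\dd f$ as a factor.

Let $r=cj^{-1/n}$. If $r<C_0\nu\eps$, for a large constant $C_0$, the claim follows from $s_j\le C_n$. Otherwise choose $2j$ balls of radius $r$ whose doubles are disjoint. Keep $j$ of them whose doubles contain at most $N/j$ simplices of dimension $n$. Transplant \eqref{eq:model} to these balls by rescaled, positively oriented normal coordinates. Put $\phi_i=\cR\omega_i$ and $\psi_i=\cR\alpha_i$. Then $\psi_i$ is a coboundary, no $n$-simplex carries two different indices, and
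\[
|\delta\phi_i|\le C(\eps/r)^{k+1},\qquad|\psi_i|\le C(\eps/r)^{n-k}.
\]

In barycentric coordinates on an $n$-simplex, $F^*\omega_i$ is a constant form of size $O((\eps/r)^k)$ plus an error $O((\eps/r)^{k+1})$. The same holds for $F^*\alpha_i$, with $n-k$ in place of $k$. Since $W$ reproduces constant forms and $F$ has degree one,
\begin{equation}\label{eq:error}
\big|[\phi_i,\psi_i]-1\big|\le C(N/j)(\eps/r)^{n+1}\le C\nu\eps/r\le\tfrac12 .
\end{equation}
Let $\phi=\sum c_i\phi_i$. Testing \eqref{eq:pair} against combinations of the $\psi_i$ gives
\[
\|(c_i)\|_{l^p}\le C(\eps/r)^{n-k}(N/j)^{1/p'}\dist_p(\phi,Z^k).
\]
On the other hand, $\|\delta\phi\|_p\le C(\eps/r)^{k+1}(N/j)^{1/p}\|(c_i)\|_{l^p}$. Lemma \ref{lem:minmax}(b) now gives $s_j\le C(\eps/r)^{n+1}N/j$, which is Claim 4.

\medskip
For $k=d$, \eqref{eq:diam} and $\diam G\ge c/\eps$ give $h\le C\eps$. This completes the displayed estimates and proves \eqref{eq:all} for $\eps\le\eps_0$. If $\eps>\eps_0$, then $N\le C\kappa$ and $h\le1$. Also $2\lambda$ is the spectral gap of the connected graph $G$, which is at least $cN^{-2}$. So \eqref{eq:all} holds in this case too.
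\end{proof}

\subsection{The exact thresholds}

Fix a constant $s_0$ that is sufficiently large in terms of $M$ and $K$. For a non-increasing function $\Phi:[0,\infty)\to[0,\infty)$, let $\mathcal T_k(\Phi)$ be the class of triangulations such that $(\Sigma,k)$ is admissible and
\[
\vol\{m>s\}\le\Phi(s)\qquad\text{for all }s\ge s_0 .
\]

\begin{theorem}\label{thm:sharp}
Let $1\le k\le d$.
\begin{enumerate}
\item[(a)] The inequality $h^2/C\le\lambda\le Ch$ holds on $\mathcal T_k(\Phi)$, for some $C$, if and only if $\Phi(s)=O(s^{-n})$.
\item[(b)] For $k<d$, the inequality $h^2/C\le\lambda\le Ch^2$ holds on $\mathcal T_k(\Phi)$, for some $C$, if and only if $\Phi(s)=O(s^{-n})$. For $k=d$ it holds if and only if $\int_0^\infty\Phi(s)^{1/n}ds<\infty$.
\item[(c)] There are linear subdivisions of $K$ with $\nu\le C$, arbitrarily large $\kappa$, and $\lambda\le Ch^2/\kappa^2$.
\end{enumerate}
\end{theorem}

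\begin{proof}
The two conditions on $\Phi$ bound $\kappa$ and $\kappa_1$, respectively. So their sufficiency follows from Theorem \ref{thm:main}, using $\eps^2\le\eps/\log(1/\eps)$ for the upper bound in (a).

For necessity we slice a regular subdivision. Let $\Sigma^0$ be a fine edgewise subdivision of $K$ \cite{EG}. Its simplices have finitely many shapes up to scale, so its density is bounded. Let $f_0$ be a continuous function that is affine on each of them. Cut some $n$-simplices of $\Sigma^0$, with all their faces, along finitely many level sets of $f_0$. The pieces and the uncut simplices form a regular cell complex with convex cells. Let $\Sigma$ be its barycentric subdivision, which is a linear subdivision of $K$.

Counting flags of cells shows that an old simplex crossed by $l$ levels contains at most $C(1+l)$ new ones. It contains at most $C$ if none of its faces is cut. We only cut inside a small ball, so the mesh $\eps$ of $\Sigma$ is comparable to that of $\Sigma^0$.

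\claim{1} \emph{Let $\Lambda\ge1$, $t\ge C\Lambda^2$ and $R=\Lambda/t$. There are linear subdivisions of arbitrarily small mesh with $m\le Ct$ on a ball of radius $CR$, with $m\le C$ elsewhere, and with}
\[
\sqrt\lambda\le C\eps/\Lambda,\qquad h\ge c\,\eps .
\]

In this proof $\Lambda$ and $t$ are fixed while $\eps\to0$. The symbols $O$ and $o$ may depend on them, but $c$ and $C$ do not. We use affine coordinates inside one $n$-simplex of $K$. The slicing will slow down diffusion, while thin uncut walls keep cheap primitives available in $l^1$.

\emph{Construction.} Let $\zeta$ be a smooth non-decreasing function with $\zeta(0)=0$ and $\zeta(s+1/t)=\zeta(s)+1/t$. We require it to be constant on an open interval of relative length $1-1/t$ in each period. Let $U$ be the set of $x\in B(0,2R)$ all of whose coordinates lie in these intervals. Then $\vol(B(0,2R)\setminus U)\le CR^n/t$.

Rescale $f,\omega,\alpha$ from \eqref{eq:model} to $B(0,R)$, and let $f_0$ interpolate $f$ on $\Sigma^0$. Cut the $n$-simplices at distance more than $\sqrt\eps$ from $M\setminus U$, along equally spaced levels with spacing comparable to $\eps/(tR)$. Each old simplex is crossed by at most $Ct$ levels. So $m\le Ct$ near the cut simplices, and $m\le C$ elsewhere.

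\emph{The eigenvalue.} Put $\phi=\cR\omega$ and $\psi=\cR\alpha$. As in \eqref{eq:error}, $[\phi,\psi]=1+O(\eps)$. The cut simplices contain at most $Ct(R/\eps)^n$ new ones. On each of these, $|F^*\dd f|\le C\eps/(tR)+O(\eps^2)$ in barycentric coordinates, because $f-f_0=O(\eps^2)$. Since $\dd f$ is a factor of $\dd\omega$ and of $\alpha$, we have there
\[
|\delta\phi|\le Ct^{-1}(\eps/R)^{k+1},\qquad|\psi|\le Ct^{-1}(\eps/R)^{n-k}.
\]
At most $Ct^{-1}(R/\eps)^n+o(\eps^{-n})$ other $n$-simplices carry $\delta\phi$ or $\psi$. On them the same bounds hold without the factor $t^{-1}$. Therefore
\[
\|\delta\phi\|_2^2\le Ct^{-1}(\eps/R)^{2k+2-n},\qquad\|\psi\|_2^2\le Ct^{-1}(\eps/R)^{n-2k}.
\]
By \eqref{eq:pair}, $\sqrt\lambda\le C\|\delta\phi\|_2\|\psi\|_2\le C\eps/(tR)=C\eps/\Lambda$.

\emph{The Cheeger constant.} We push primitives into the walls, in the manner of the deformation theorem \cite{FF}. Let $\chi$ be a cutoff that equals $1$ on $B(0,2R)$, is supported in $B(0,3R)$, and has $|\nabla\chi|\le C/R$. Put
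\[
g(x)=x+\chi(x)\big(\zeta(x_i)-x_i\big)_{i=1}^n,\qquad J(x)=\prod_{i=1}^n\big(1+\chi(x)\zeta'(x_i)\big),
\]
and extend them to $M$ by the identity and by $1$. The map $g$ moves points by at most $C/t$ and is locally constant on $U$. Along the linear homotopy from $g$ to the identity, all minors of the differential are at most $CJ$. The averages of $J$ over balls of radius $1/t$ are bounded by $C$.

Let $\mathcal K$ be the operator of this homotopy, so that $\mathrm{id}=g^*+\dd\mathcal K+\mathcal K\dd$. For a form $\xi$, write $\xi^\sharp(x)$ for the supremum of $|\xi|$ over $B(x,C/t)$. Then
\[
|g^*\xi|\le CJ\xi^\sharp,\qquad|\mathcal K\xi|\le Ct^{-1}J\xi^\sharp .
\]

Now let $\psi\in C^{k+1}$ be any coboundary, and put $\beta=\cW\psi$, constructed with $X=\Sigma$. Cut the kernel of $P$ smoothly at distance about $1/t$, and write $P=P_0+P_1$ with $P_0$ the short-range part. As in \eqref{eq:schur}, $m\le Ct$ gives $\|\cR P_0\beta\|_1\le C\eps^{-1}\|\psi\|_1$.

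Put $\xi=P_1\beta$. The kernel bound gives $\int\xi^\sharp\le C\|\beta\|_{L^1}$. To estimate $\dd\xi$, consider the operator
\[
\mathrm{id}-\dd P_0-P_0\dd=\dd P_1+P_1\dd+\Pi ,
\]
with $\Pi$ the harmonic projection. The left side shows that its kernel is supported within $C/t$ of the diagonal. The right side shows that this kernel is bounded by $Ct^n$, and that the operator maps the exact form $\beta$ to $\dd\xi$. Hence $\int(\dd\xi)^\sharp\le C\|\beta\|_{L^1}$ as well.

The form $P_0\beta+g^*\xi+\mathcal K\dd\xi$ is a primitive of $\beta$. Since $k\ge1$, the term $g^*\xi$ vanishes on $U$, and thus near every point where $m>C$. For small $\eps$, the function $J$ changes by at most a factor $2$ between near points. So \eqref{eq:R} and \eqref{eq:W} give
\[
\|\cR(g^*\xi+\mathcal K\dd\xi)\|_1\le C\eps^{k-n}\int J\big(\xi^\sharp+(\dd\xi)^\sharp\big)\le C\eps^{k-n}\|\beta\|_{L^1}\le\frac C\eps\|\psi\|_1 .
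\]
Here we enlarge the radius in $\sharp$ by a fixed factor when needed, and use the bounded averages of $J$. Finally, $\|H\|_{1\to1}\le Ct=o(1/\eps)$. By \eqref{eq:primitive}, $\psi$ has a primitive of norm at most $C\eps^{-1}\|\psi\|_1$. This proves Claim 1.

\medskip
These examples have $\kappa\le C\Lambda$, $\nu\le C(1+tR^n)\le C$ and $\lambda\le Ch^2/\Lambda^2$. Theorem \ref{thm:main} then forces $\kappa\ge c\Lambda$, which proves (c).

Suppose that $s^n\Phi(s)$ is unbounded. Given $\Lambda$, we can choose $t$ so large that $\Phi(Ct)\ge C(\Lambda/t)^n$. The examples then belong to $\mathcal T_k(\Phi)$. So $\lambda/h^2$ is not bounded below on this class. This proves (a), and it reduces (b) to the following statement.

\claim{2} \emph{If $k=d$, $\Phi(s)=O(s^{-n})$ and $\int_0^\infty\Phi^{1/n}=\infty$, then $\lambda/h^2$ is unbounded on $\mathcal T_d(\Phi)$.}

\smallskip
Put $\ell(r)=\sup\{s:\Phi(s)\ge r^n\}$, with $\sup\emptyset=0$. This function is finite and non-increasing. For every $r_0>0$,
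\[
\int_0^{r_0}\ell(r)\,dr=\int_0^\infty\min\{r_0,\Phi(s)^{1/n}\}\,ds=\infty .
\]
Let $e\asymp\eps$ be the mesh of $\Sigma^0$, and let $f_0$ interpolate the distance from a point $o$. For $1\le i\le c/e$, choose $t_i=\lfloor c_1\ell(C_1ie)\rfloor$ levels in $(ie,(i+1)e)$ that avoid the values at vertices. Cut all simplices along these levels.

If $m(x)>s\ge s_0$, then $t_i>cs$ for some $i$ with $\dist(o,x)\le Cie$. For $c_1$ small, this implies $\ell(C_1ie)>s$, and hence $(C_1ie)^n\le\Phi(s)$. For $C_1$ large, it follows that $\vol\{m>s\}\le\Phi(s)$. So $\Sigma\in\mathcal T_d(\Phi)$, and Theorem \ref{thm:main} bounds $\lambda/\eps^2$ from below.

Adjacent $n$-simplices of $\Sigma$ lie in the same slab between levels, or in consecutive slabs. Therefore $\diam G\ge\sum t_i$, and $e\sum t_i\to\infty$ as $e\to0$. By \eqref{eq:diam}, $h=o(\eps)$.
\end{proof}

\begin{remark}
Part (a) permits about $1/\eps$ simplices to accumulate within a single ball of radius $\eps$. The densities in Claim 1 are bounded for each fixed $t$, so the failure is not caused by any local pathology.
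\end{remark}

\subsection{Background needed for the proofs}\label{sec:background}

Let $\mathcal G$ be the Green operator of the Hodge Laplacian of $M$, let $\Pi$ be the harmonic projection, and put $P=\dd^*\mathcal G$. The first lemma combines Hodge theory with the standard kernel estimates for pseudodifferential operators \cite[Chapter VI]{Stein}.

\begin{lemma}\label{lem:green}
The operator $P$ is pseudodifferential of order $-1$, and $\dd P+P\dd=\mathrm{id}-\Pi$. Its kernel is smooth off the diagonal, with
\[
|\nabla_x^a\nabla_y^bP(x,y)|\le C_{a,b}\dist(x,y)^{1-n-a-b}.
\]
The operator $P\dd$ is bounded on $L^s$ for $1<s<\infty$, and hence on the Lorentz spaces $L^{s,1}$.
\end{lemma}

\begin{lemma}\label{lem:trace}
For $1<p<\infty$, the operator with kernel $m(x)^{1/p}\dist(x,y)^{1-n}m(y)^{1/p'}$ has norm at most $C_p\kappa$ on $L^p(M)$.
\end{lemma}
\begin{proof}
Put $1/a=1/p+1/(np')$ and $1/b=1/a-1/n$, so that $1<a<n$. By O'Neil's H\"older and convolution inequalities \cite{ONeil}, used in charts, the three factors map $L^p\to L^{a,p}\to L^{b,p}\to L^p$. Their norms are at most $C_p\kappa^{1/p'}$, $C_p$ and $C_p\kappa^{1/p}$.
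\end{proof}

Hernandez and Spector \cite{HS} proved that the Riesz potential $I_1$ on $\R^n$, $n\ge2$, satisfies $\|I_1V\|_{L^{n/(n-1),1}}\le C\|V\|_{L^1}$ for every divergence-free vector field $V\in L^1$. We transfer this to $M$.

\begin{lemma}\label{lem:HS}
If $\beta$ is a smooth exact form on $M$ of degree at most $n-1$, then
\[
\int m\,|P\beta|\le C\kappa\|P\beta\|_{L^{n/(n-1),1}}\le C\kappa\|\beta\|_{L^1}.
\]
\end{lemma}
\begin{proof}
The first inequality is H\"older's inequality for Lorentz spaces. For the second, write $\beta=\sum_i\dd(\chi_iP\beta)$ with a fixed partition of unity. Since $P$ is bounded on $L^1$, we may assume that $\beta$ is closed and supported in a fixed compact part of a chart.

Each coefficient of $\beta$ is, up to sign, a coefficient of a closed $(n-1)$-form $\beta\wedge\dd x_I$. It is therefore a component of a divergence-free field. The Euclidean primitive $\eta=\dd^*\Delta^{-1}\beta$ consists of Riesz transforms of $I_1\beta$. So $\|\eta\|_{L^{n/(n-1),1}}\le C\|\beta\|_{L^1}$.

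Let $\chi$ be a cutoff in the chart that equals $1$ on a neighbourhood of that compact part. Then $P\beta=P\dd(\chi\eta)-P(\dd\chi\wedge\eta)$. The first term is controlled by Lemma \ref{lem:green}. The second is bounded pointwise by $C\|\beta\|_{L^1}$, because the supports of $\dd\chi$ and $\beta$ are a fixed distance apart.
\end{proof}

In the next section we also need the low $M^*$-estimate.

\begin{lemma}[\cite{PT}]\label{lem:PT}
Let $S$ be a compact symmetric convex subset of a Euclidean space, let $\mathbf g$ be a standard Gaussian vector, and let $i\ge1$ be an integer. There is a subspace $L$ of codimension at most $i$ such that
\[
\sup_{x\in S\cap L}|x|\le Ci^{-1/2}\,\mathbb E\sup_{x\in S}\langle\mathbf g,x\rangle ,
\]
with an absolute constant $C$.
\end{lemma}

\section{Cheeger-type inequalities for $p$-Laplacians and higher eigenvalues}\label{sec:p}

Claims 3 and 4 in the proof of Theorem \ref{thm:main} were proved for general $p$. They give the following strengthening of \cite[Theorem 3.2]{JZ}.

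\begin{pro}
Let $1<p<\infty$. Consider admissible pairs with $\kappa\le\Lambda$ if $k<d$, and with $\kappa_1\le\Lambda$ if $k=d$. Then $h^p/C\le s_1(k,p)^p\le Ch^p$, where $C$ depends on $M$, $K$, $p$ and $\Lambda$.
\end{pro}

Slightly more integrability controls the whole spectrum.

\begin{theorem}\label{thm:spectrum}
Let $q>n$ and $\Lambda>0$. There is $C=C(M,K,q,\Lambda)$ such that every admissible pair with $\|m\|_{L^q}\le\Lambda$ satisfies
\[
\frac1C\Big(\frac jN\Big)^{1/n}\le s_j(k,p)\le C\Big(\frac jN\Big)^{1/n}
\]
for all $1\le p\le\infty$ and all $j$. In particular, the $j$-th positive eigenvalue of the up-Laplacian lies between $h_j^2/C^4$ and $C^4h_j^2$.
\end{theorem}

\begin{proof}
Constants may now depend on $q$ and $\Lambda$. Since $\kappa$ is bounded, we have $N\asymp\eps^{-n}$, and we may assume that $\eps$ is small. The upper bound is Claim 4 in the proof of Theorem \ref{thm:main}. For the lower bound we refine the estimate of the operator $A$ constructed there.

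\claim{1} \emph{There are families of balls $\cQ_*$, of radius $C\eps$, and $\cQ_r$, of radius $Cr$ for dyadic $r\in[\eps,c]$, with the following properties. In each family the doubled balls have bounded overlap. The kernel of $A$ is a sum of kernels $a_Q$, and $a_Q(\tau,\sigma)=0$ unless both simplices meet $Q$. For $Q\in\cQ_*$ we have $|a_Q|\le C$. For $Q\in\cQ_r$ and every integer $l\ge0$, there is a kernel of rank at most $l$, with the same restriction on its support, that differs from $a_Q$ by at most $C(\eps/r)^{n-1}/(1+l)$.}

\smallskip
Cut the kernel of $P$ smoothly into a part supported near the diagonal and dyadic parts at distance about $r$. The last dyadic part includes all larger distances. The part near the diagonal and $H$ contribute a bounded kernel that vanishes unless $\tau$ is near $\sigma$. Splitting its rows among balls gives the family $\cQ_*$.

Split each dyadic part by a partition of unity in $x$ at scale $r$. By Lemma \ref{lem:green}, each piece has $x$-derivatives of order $i$ bounded by $C_ir^{1-n-i}$. Expand it in a Fourier series in $x$, in a chart of size $Cr$. Truncate the series and multiply by a cutoff. This gives an approximation of rank at most $l$ with error $Cr^{1-n}/(1+l)$. Composing with $\cR$ and $\cW$ multiplies uniform bounds for kernels by at most $C\eps^{n-1}$. All the stated properties are invariant under transposition, so they also hold when $X=G$.

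\claim{2} \emph{For $1\le p\le2$ and $t\ge1$, there is a subspace of codimension at most $C_1(\eps t)^{-n}$ on which $\|A\psi\|_p\le Ct\|\psi\|_p$. The same holds for the adjoint $A^*$.}

\smallskip
A kernel that is bounded by $b$ and supported on simplices meeting $Q$ has norm at most $Cb\mu(Q)$. By bounded overlap, the norm of a sum over one family is at most $C$ times the largest norm of a term. This remains true when each term is restricted by linear conditions on the values of $\psi$ on the simplices meeting its ball.

For $Q\in\cQ_r$ put $b_Q=(\eps/r)^{n-1}\mu(Q)$. By \eqref{eq:count} and H\"older's inequality,
\[
\sum_{Q\in\cQ_r}b_Q^s\le C\eps^{-s}r^{s-n}\qquad\text{for }s=1\text{ and }s=q .
\]
Fix $0<\vartheta<1-n/q$. Put $r_*=\eps t$ and $t_r=t\min\{r/r_*,r_*/r\}^\vartheta$. Approximate $a_Q$ with rank $l_Q=\lfloor b_Q/t_r\rfloor$. The errors at scale $r$ have total norm at most $Ct_r$, and $\sum_rt_r\le Ct$. Since $\lfloor y\rfloor\le y^s$ for $y\ge0$ and $s\ge1$,
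\[
\sum_{Q\in\cQ_r}l_Q\le Cr_*^{-n}(r/r_*)^{s-n}\max\{r/r_*,r_*/r\}^{\vartheta s}.
\]
Use $s=1$ for $r\ge r_*$, and $s=q$ for $r<r_*$. Both geometric series converge, so the total rank is at most $Cr_*^{-n}$. We require all these approximating operators to annihilate $\psi$.

Now let $Q\in\cQ_*$ and $\mu=\mu(Q)$. If $\mu\le t$, then $a_Q$ has norm at most $Ct$. Otherwise let $S\subset L^2(w)$ be the image under $a_Q$ of the unit ball of $L^p(w)$. For independent standard Gaussians $g_\tau$, the sums $\sum_\tau g_\tau w(\tau)^{1/2}a_Q(\tau,\sigma)$ have variance at most $C\mu$. The simplices $\sigma$ involved have total weight at most $C\mu$. Hence
\[
\mathbb E\sup_{x\in S}\langle\mathbf g,x\rangle\le C\mu^{1/p'}\sqrt{\mu\log2\mu}.
\]
Apply Lemma \ref{lem:PT} and the inequality $\|x\|_p\le C\mu^{1/p-1/2}\|x\|_2$ for $x\in S$. After at most $i$ linear conditions, the norm of $a_Q$ is at most $C\mu\sqrt{(\log2\mu)/i}$. Choose $i=\lceil(\mu/t)^2\log2\mu\rceil$, which makes this at most $Ct$.

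Since $\mu>t$ and $q>n\ge2$, we have $i\le C(\mu/t)^n\mu^{q-n}=Ct^{-n}\mu^q$. By \eqref{eq:count}, $\sum_{Q\in\cQ_*}\mu(Q)^q\le C\eps^{-n}$. So at most $C(\eps t)^{-n}$ conditions are imposed in total. The argument applies equally to the transposed kernel, and Claim 2 is proved.

\medskip
Given $j$, take $t=\max\{1,\eps^{-1}(2C_1/j)^{1/n}\}$. The codimension in Claim 2 is then less than $j$. For $p\le2$, Lemma \ref{lem:minmax}(a) with $Y=0$ gives $s_j\ge c/t$.

For $p>2$, apply Claim 2 to $A^*$ with exponent $p'$, and let $Y$ be the annihilator of the resulting subspace. Then $\dim Y<j$, and $\dist_p(A\psi,Y)\le Ct\|\psi\|_p$ for all $\psi$ by duality. Lemma \ref{lem:minmax}(a) with $L=C^{k+1}$ again gives $s_j\ge c/t$.

Finally, $j\le CN\le C\eps^{-n}$ implies $1/t\ge c\,\eps j^{1/n}$.
\end{proof}

\begin{remark}
The critical exponent $n$ cannot be lowered. By Theorem \ref{thm:sharp}(a), the conclusion fails for $q<n$ in every degree $k\ge1$, already for $j=1$. In degree $d$ it also fails for $q=n$: apply Theorem \ref{thm:sharp}(b) with $\Phi(s)=(s\log s)^{-n}$ for large $s$.
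\end{remark}

\section{Discussions and Remarks}

For the first eigenvalue in positive degree, Theorem \ref{thm:sharp} identifies exactly the conditions on the distribution of the density that can replace uniformity in \eqref{eq:JZ}. Degree $d$ is exceptional for the sharper relation $\lambda\asymp h^2$. A coboundary of top degree can consist of two distant point masses, and their Riesz potential is only of weak type. In lower degrees, closedness provides the cancellation behind Lemma \ref{lem:HS}.

Our results have the following limits. For higher eigenvalues we reach the critical Lebesgue exponent, but we do not determine the exact Lorentz endpoint. In degrees $k<d$ we assume that the subdivision is linear; this enters only through the extension $E$. In degree $0$, where the classical Cheeger inequality needs no hypothesis, we prove sufficient conditions for $\lambda\asymp h^2$ but not their necessity. The density is measured at the scale of the largest simplex, so a few exceptionally large simplices increase $\kappa$. Finally, as in \cite{JZ}, all constants depend on the manifold $M$.

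\end{document}
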